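\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\G}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Exact asymptotics of extreme slowdowns]{Exact asymptotics of extreme slowdowns for transient and critical excited random walks with infinite cookie stacks}
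\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60F10, 60J80, 60K37}
\keywords{excited random walk, slowdown, Markovian cookie stacks}

\begin{abstract}
Let $X_n$ be the position and $T_m$ the hitting times of a one-dimensional excited random walk. We find the exact asymptotics of $P(T_m>n)$ and $P(X_n<m)$ over the whole range of $m$ below the typical scale of $X_n$. The walk may be transient or critical, and the cookie stacks may be infinite, for instance periodic, Markovian or summable. For Markovian stacks a new exponent appears below the diffusive scale. For every critical walk with bounded stacks we obtain $P(X_n\le 0)\sim 1/\log n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

An excited random walk is a nearest neighbor walk whose bias at a site depends on how often it has been there. The model goes back to Benjamini and Wilson \cite{BW}, and the version used here to Zerner \cite{Ze} and Kosygina and Zerner \cite{KZ08}. Let $\w=\{\w(x,j)\}_{x\in\Z,\,j\ge1}$ be a random array of numbers in $[0,1]$, and call $\w(x,\cdot)$ the \emph{cookie stack} at $x$. Given $\w$, let $B_{x,j}$ be independent Bernoulli variables with means $\w(x,j)$. The walk starts at $X_0=0$. On its $j$-th visit to $x$ it moves right if $B_{x,j}=1$ and left otherwise. We write $\E$ for the expectation over $\w$, $P$ for the averaged law, and $T_m=\inf\{n:X_n=m\}$.

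\begin{asm}\label{a1}
The stacks $\w(x,\cdot)$, $x\in\Z$, are i.i.d.
\end{asm}

\begin{asm}\label{a2}
$\E[\prod_{j\le l}\w(0,j)]>0$ and $\E[\prod_{j\le l}(1-\w(0,j))]>0$ for all $l$.
\end{asm}

The stacks are \emph{bounded} if $\w(x,j)=1/2$ for all $j$ larger than a fixed constant. We replace this customary hypothesis by a moment condition at a single site. In the sequence $(B_{x,j})_{j\ge1}$, let $\xi_x^+(k)$ be the number of ones before the $k$-th zero and $\xi^-_x(k)$ the number of zeros before the $k$-th one. Set $\xi_x^\pm(0)=0$.

\begin{asm}\label{a3}
There are $\nu>0$, real numbers $\d^+,\d^-$, and a non-increasing $\chi>0$ with $\sum_k\chi(k)/k<\infty$, such that $D=\xi_0^\pm(k)-k$ satisfies
\[
E[D]=\tfrac\nu2\d^\pm+O(\chi(k)),\qquad E[D^2]=\nu k+O(k\chi(k)),\qquad E|D|^p\le C_pk^{p/2}
\]
for all $k\ge1$ and $p\ge1$.
\end{asm}

Throughout the paper
\[
\d=\d^+,\qquad \mu=2/\nu,\qquad \beta=\d+\mu .
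\]
Lemma \ref{offspring} verifies Assumption \ref{a3} for the following two classes.

\textbf{(S) Summable stacks.} The sum $\sum_j|2\w(0,j)-1|$ has moments of all orders, and $\sum_j\E|2\w(0,j)-1|\log j<\infty$. Here $\nu=2$ and $\d=\sum_j\E[2\w(0,j)-1]$. This class contains all bounded stacks.

\textbf{(M) Markovian stacks} \cite{KP}. Here $\w(0,j)=p(\Xi_j)$, where $\Xi$ is a finite Markov chain with one closed class, and $p$ is $(0,1)$-valued with stationary mean $1/2$. In general $\nu\ne2$. For example, a periodic stack $(p_1,\dots,p_l,p_1,\dots)$ has $\nu=\frac8l\sum_jp_j(1-p_j)$.

\subsection{Previous results}

\textbf{Typical behavior.} With bounded stacks, the walk is transient to the right exactly when $\d>1$ \cite{Ze,KZ08}. The case $\d=1$ is called critical. For $\d\ge1$ the order of $X_n$ is \cite{BS,KZ08,KM,DK12}
\[
d_n=\begin{cases}\sqrt n\log n&\d=1,\\ n^{\d/2}&1<\d<2,\\ n/\log n&\d=2,\\ n&\d>2.\end{cases}
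\]
Kozma, Orenshtein and Shinkar \cite{KOS} found the transience criterion for periodic stacks. Kosygina and Peterson \cite{KP} extended the criterion and the transient limit laws to class (M).

\textbf{Excursions.} For bounded stacks, the tails of the duration of an excursion were found by Kosygina and Zerner \cite{KZ14}, and by Dolgopyat and Kosygina \cite{DK15} in the critical case. The latter paper also describes, on a logarithmic scale, the time that the critical walk spends left of the origin.

\textbf{Extreme slowdowns.} The closest work is that of Peterson \cite[Theorem 1.1]{Pe15}, who considered bounded stacks with $\d>1$. He found a constant $A>0$ such that
\begin{equation}\label{old1}
P(T_{n^\gamma}>n)\sim P(X_n<n^\gamma)\sim An^{\gamma-\d/2},\qquad \tfrac12<\gamma<1\wedge\tfrac\d2,
\end{equation}
and he determined the order of magnitude for $0<\gamma\le\frac12$:
\begin{equation}\label{old2}
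P(T_{n^\gamma}>n)\asymp n^{2\gamma-(1+\d)/2},\qquad P(X_n<n^\gamma)\asymp n^{(1-\d)/2}.
\end{equation}

\subsection{Main results: exact asymptotics at all scales}

Our main theorem removes the boundedness of the stacks, includes the critical case, and gives exact asymptotics in every regime. It involves two continuous functions $\Phi$ and $\Psi$ on $[0,\infty)$. They depend only on $\d$ and $\nu$, and are defined in \eqref{PhiPsi} through squared Bessel processes.

\begin{thm}\label{main}
Suppose that Assumptions \ref{a1}--\ref{a3} hold with $\d\ge1$. If $\d>1$ let $A_m=A$ be the positive constant in \eqref{Adef}, and if $\d=1$ let $A_m=\sqrt{\nu/\pi}/\log m$. Let $n\to\infty$, and let $m\ge1$ be integers with $m=o(d_n)$.
\begin{enumerate}
\item If $m\to\infty$, then $P(T_m>n)\sim A_m\,n^{(1-\d)/2}\,\Phi(m/\sqrt n)$.
\item $P(X_n<m)\sim A_{\sqrt n}\,n^{(1-\d)/2}\,\Psi(m/\sqrt n)$.
\item $\Phi(z)\sim\Psi(z)\sim z$ as $z\to\infty$. Moreover, $\Phi(z)\sim K_Tz^{1+\mu}$ as $z\to0$ and $\Psi(0)=K_X$, where
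\[
K_T=\frac{\nu^{\mu/2}\,\Gamma(\frac{1+\beta}2)}{(1+\mu)\Gamma(\frac{1+\d}2)},\qquad
K_X=\frac{\Gamma(\frac\d2)}{\sqrt\nu\,(1+\mu)\Gamma(\frac{1+\d}2)} .
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $\d>1$ the theorem shows that \eqref{old1} holds for all the stacks considered here. For $0<\gamma<1/2$ it gives
\[
P(T_{n^\gamma}>n)\sim AK_T\,n^{\gamma-\frac\d2-\frac{1-2\gamma}{\nu}},\qquad P(X_n<n^\gamma)\sim AK_X\,n^{(1-\d)/2}.
\]
Thus the single constant $A$ determines all the others. The first exponent in \eqref{old2} is correct only when $\nu=2$, so it already changes for periodic stacks.
\end{rem}

\begin{rem}
For $\d=1$ no unknown constant remains. For critical bounded stacks, $P(X_n\le0)\sim1/\log n$, and for $0<\gamma<1/2$
\[
P(T_{n^\gamma}>n)\sim\frac{n^{2\gamma-1}}{2\gamma\log n},\qquad P(X_n<n^\gamma)\sim\frac1{\log n}.
\]
\end{rem}

For bounded stacks with $|\d|<1$ the walk is diffusive \cite{DK12}, and the only rare events among ours are $\{T_m>n\}$ with $m=o(\sqrt n)$. The next theorem treats these, as well as fixed $m$.

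\begin{thm}\label{rec}
Suppose that Assumptions \ref{a1}--\ref{a3} hold with $\beta>0$. For each fixed $m\ge1$, $n^{\beta/2}P(T_m>n)$ has a limit in $(0,\infty)$. If $\d<1$, $m\to\infty$ and $m=o(\sqrt n)$, then
\[
P(T_m>n)\sim\frac{\Gamma(1+\mu)}{\Gamma(1-\d)\Gamma(1+\beta/2)}\Big(\frac{\nu m^2}{4n}\Big)^{\beta/2}.
\]
\end{thm}

We have not tried to minimize the number of moments in Assumption \ref{a3}. The summability condition, however, is sharp in the following sense.

\begin{prop}\label{sharp}
Let $\w(x,j)=p_j\in[\frac12,1)$ be deterministic with $\d=\sum_j(2p_j-1)<\infty$. If $\sum_j(2p_j-1)\log j=\infty$, then $n^{(1+\d)/2}P(T_1>n)\to\infty$.
\end{prop}

Since $T_m\ge T_1$, the formulas above for $T_m$ then fail when $m$ grows slowly. For such stacks they therefore hold if and only if the logarithmic condition in (S) does.

Section \ref{sec:BP} develops the branching processes of edge crossings. This approach comes from \cite{KKS,To} and was brought to excited walks in \cite{BS,KZ08}. Deriving tail asymptotics from a diffusion limit follows \cite{KM,KZ14,KP}, and constructing a harmonic function by correcting a power follows \cite{DKW}. Sections \ref{sec:super} and \ref{sec:sub} treat hitting times, starting from the two decompositions used in \cite{Pe15}. Section \ref{sec:X} treats $X_n$. The difficulty there is that $\{X_n<m\}$ is not monotone in $n$, and that with infinite stacks the walk need never behave like a simple random walk. We overcome it with local estimates for the total progeny of the forward process. Related local estimates for nearest neighbor Bessel-like walks are in \cite{Al}.

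For a chain $Y$ on $\Z_+$ we write $P^k$ for its law started at $k$, and
\[
\s_x=\inf\{i\ge0:Y_i\le x\},\quad \tau_x=\inf\{i\ge0:Y_i\ge x\},\quad S_i=2\sum_{j<i}Y_j,\quad S=S_{\s_0}.
\]
We call $S$ the \emph{area}. The symbol $\G_a$ denotes a Gamma variable with shape $a$ and scale $1$, independent of everything else. Constants $c,C$ may vary between occurrences. In proving Theorem \ref{main} we may pass to subsequences, so we assume that $m/\sqrt n\to z\in[0,\infty]$.

\section{Branching processes and their diffusion limits}\label{sec:BP}

\subsection{The offspring distributions}

Replacing $\chi(x)$ by $x^{-1/2}\sup_{1\le y\le x}\sqrt y\,\chi(\fl y)$, we may assume that $\chi$ is non-increasing on $[1,\infty)$, that $\sqrt x\chi(x)$ is non-decreasing, and that $\sum_l\chi(2^l)<\infty$. For class (M) the next lemma is due to \cite{KP}.

\begin{lem}\label{offspring}
Assumption \ref{a3} implies $\d^-=1-\beta$. It holds in classes (S) and (M).
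\end{lem}

\begin{proof}
The numbers $k+\xi_0^\pm(k)$, $k\ge1$, are the positions of the zeros and of the ones, so they list each positive integer once. Let $F$ be smooth, compactly supported, and equal to $1$ near $0$. Then
\[
\sum_\pm\sum_{k\ge1}E\,F\Big(\frac{k+\xi_0^\pm(k)}N\Big)-\sum_{j\ge1}F\Big(\frac jN\Big)=0 .
\]
Expand to second order at $2k/N$. The total remainder is $O(N^{-1/2})$, and letting $N\to\infty$ gives $-\frac12-\frac\nu4(\d^++\d^-)+\frac\nu4=0$. This is the first claim.

For the second claim we consider $\xi^+$, the other case being symmetric. Let $\Sigma_j=\sum_{i\le j}(2B_{0,i}-1)$ and $J=k+\xi_0^+(k)$, so that $D=\Sigma_J$. Below we write $\Sigma_j=M_j+\Pi_j$, where $M$ is a martingale with bounded increments and $\sup_j|\Pi_j|$ has all moments. This gives $E|\Sigma_j|^p\le C_pj^{p/2}$. For integers $x\ge1$ we have $\{D>x\}=\{\Sigma_{2k+x}>x\}$, and $\{D\le-x\}=\{\Sigma_{2k-x}\le-x\}$ if $x\le k$. Hence $P(|D|>x)\le C_p(k+x)^{p/2}x^{-p}$ for all $p$, which yields the bounds on $E|D|^p$. By optional stopping, $E[D]=E[\Pi_J]$ and $E[D^2]=E[M_J^2]+O(\sqrt k)$. In particular $E[J]=2k+O(1)$.

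In class (S), take $\Pi_j=\sum_{i\le j}(2\w(0,i)-1)$. Then $|E[\Pi_J]-\d|\le\sum_{j>k}\E|2\w(0,j)-1|$, and $E[M_J^2]=E\sum_{j\le J}(1-(2\w(0,j)-1)^2)=2k+O(1)$.

In class (M), let $\mathsf K$ be the transition matrix, solve $f-\mathsf Kf=2p-1$, and take $\Pi_j=f(\Xi_1)-f(\Xi_{j+1})$. As $k$ varies, $\Xi_{J+1}$ is a finite Markov chain. Since $0<p<1$, it can jump from any state to any state of the closed class. So $E[\Pi_J]$ converges geometrically. The $j$-th increment of $M$ has conditional variance $v(\Xi_j)$ for a function $v>0$. Let $\bar v$ be its stationary mean. Solving the same equation with $v-\bar v$ on the right shows that $E[M_J^2]=2\bar vk+O(1)$.
\end{proof}

\subsection{The forward and backward processes}

Using a fresh stack at each step, define the Markov chains
\[
W_{i+1}=\xi^+(W_i),\qquad Z_{i+1}=\xi^-(Z_i),\qquad V_{i+1}=\xi^-(V_i+1).
\]
Unless stated otherwise, $V_0=0$. Let $Y^{(m)}$ make its first $m$ steps like $V$ and all later steps like $Z$. When built from the same stacks, $Y^{(m)}$ is non-decreasing in $m$ and in its starting point.

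Fix $m\ge1$ and cut $\Z$ at the edge $\{m-1,m\}$. The successive steps taken from either half-line are determined by the stacks in that half-line. Let $L(k)$ be the number of steps from sites $x<m$ that it takes to produce $k+1$ crossings to the right. Let $R(k)$ be the number of steps from sites $x\ge m$ that it takes to produce $k$ crossings to the left. The processes $L$ and $R$ are independent, and $T_m=L(0)$. The usual count of edge crossings (see \cite[Section 2]{Pe15} or \cite[Section 2]{KP}) gives
\begin{equation}\label{LR}
L(k)=m+k+2\sum_{i\ge1}Y^{(m)}_i,\qquad R(k)=k+2\sum_{i\ge1}W_i,\qquad Y_0^{(m)}=W_0=k.
\end{equation}
Here $Y^{(m)}$ uses the stacks at $m-1,m-2,\dots$, and $W$ uses those at $m,m+1,\dots$. The value $R(k)=\infty$ means that the $k$-th crossing to the left never occurs.

Iterating $\{\xi^+(k)\le j\}=\{\xi^-(j+1)\ge k\}$ gives a Siegmund duality:
\begin{equation}\label{dual}
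P^k(W_m=0)=P(V_m\ge k).
\end{equation}

We give $W,Z,V$ the \emph{indices} $b=1-\d,\ \beta,\ \d$, respectively. By Lemma \ref{offspring}, each of these chains $Y$ satisfies the estimates of Assumption \ref{a3} under $P^k$, with $D=Y_1-k$ and with $1-b$ in place of $\d^\pm$. Write $\cA f(k)=E^kf(Y_1)-f(k)$. Taylor's formula on $\{|D|\le k/2\}$ and the moment bounds on the complement give
\begin{equation}\label{power}
\cA k^q=k^{q-1}\big(\tfrac\nu2q(q-b)+O(\chi(k))\big),\qquad q>0,\ k\ge1.
\end{equation}
The process $(Y_i-k)^2$ has drift at most $Ck$ while $Y_i\in(k/2,2k)$. So for all these chains, including $Y^{(m)}$,
\begin{equation}\label{exit}
P^k\big(Y\text{ leaves }(k/2,2k)\text{ within }j\text{ steps}\big)\le Cj/k .
\end{equation}
By Assumption \ref{a2}, from any $k\ge1$ the chains can jump to $0$ and can jump arbitrarily high. In particular, the mean number of visits to a fixed finite set before $\s_0$ is bounded uniformly in the starting point.

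\begin{lem}\label{hit}
Let $Y$ be one of $W,Z,V$, and suppose that its index $b$ is positive.
\begin{enumerate}[(a)]
\item There is a function $H=H_Y$ with $H(0)=0$, $H(k)=E^kH(Y_1)>0$ for $k\ge1$, and $H(k)\sim k^b$.
\item As $x\to\infty$, uniformly in $1\le k\le x$,
\[
P^k(\tau_x<\s_0)\sim H(k)x^{-b},\qquad P^k(\tau_x<\s_0,\ Y_{\tau_x}>x+x^{3/4})=o(x^{-b}).
\]
\item For $k\ge1$ and $t\ge x\ge1$,
\begin{gather*}
P^k(\tau_x<\s_0)+P^k(\s_0>x)+P^k(S>x^2)\le C(k/x)^b,\\
P^k(\tau_x\wedge\s_0>t)\le C(k/x)^be^{-ct/x}.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0<q<b\wedge1$. By \eqref{power}, $\cA k^q\le-ck^{q-1}$ outside a finite set, so $E^k\sum_{i<\s_0}Y_i^{q-1}\le Ck^q$. Applying this at time $\s_x$ gives
\begin{equation}\label{green}
\sup_kE^k\#\{i<\s_0:Y_i\le x\}\le Cx .
\end{equation}
Let $f(k)=k^b$ and $\Lambda_l=2^{lb}P^k(\tau_{2^l}<\s_0)$. By \eqref{power} and \eqref{green},
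\[
E^k\sum_{i<\s_0}|\cA f(Y_i)|\ind{2^l\le Y_i<2^{l+1}}\le C\chi(2^l)\Lambda_l .
\]
Optional stopping and Fatou's lemma give $\Lambda_j\le k^b+C\sum_{l<j}\chi(2^l)\Lambda_l$. By Gronwall's inequality $\Lambda_j\le Ck^b$, which is the first bound in (c). Consequently
\[
E^k\sum_{i<\s_0}|\cA f(Y_i)|\le C\sum_l\chi(2^l)(2^l\wedge k)^b=o(k^b).
\]
Put $H(k)=f(k)+E^k\sum_{i<\s_0}\cA f(Y_i)=\lim_jE^kf(Y_{j\wedge\s_0})\ge0$. Then $H(k)\sim k^b$, and $H(k)=E^kH(Y_1)$ for $k\ge1$. Since $Y_1$ is unbounded, $H(k)>0$. This proves (a).

By \eqref{green} and the moment bounds, for every $p$,
\[
E^k[Y_{\tau_x}^b;\ \tau_x<\s_0,\ Y_{\tau_x}>x+x^{3/4}]\le Cx\max_{j<x}E^j[Y_1^b;\,Y_1>x+x^{3/4}]=O(x^{-p}).
\]
So (b) follows by stopping the martingale $H(Y_{i\wedge\s_0})$ at $\tau_x$.

By \eqref{green} and the Markov property, $\sup_kP^k(\tau_x\wedge\s_0>t)\le Ce^{-ct/x}$. Let $\theta_j=\tau_{2^{-j}x}\wedge\s_0$, which vanishes for large $j$. If $\theta_0>t$, then $\theta_j-\theta_{j+1}>2^{-j/2}t/4$ for some $j\ge0$. The strong Markov property at $\theta_{j+1}$ gives
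\[
P^k(\theta_0>t)\le C\sum_{j\ge0}(2^jk/x)^be^{-c2^{j/2}t/x}\le C(k/x)^be^{-ct/x}.
\]
Taking $t=x$ yields the remaining bounds in (c).
\end{proof}

\subsection{Diffusion limits}

Let $\cY$ be the solution of
\[
d\cY=\tfrac\nu2(1-b)\,dt+\sqrt{\nu\cY}\,d\mathcal B,\qquad\cY(0)=y,
\]
where $\mathcal B$ is a Brownian motion. For $b>0$ we absorb $\cY$ at $0$. The process $4\cY/\nu$ is a squared Bessel process of dimension $2-2b$. Run with the clock $2\int\cY$, the process $\sqrt{2/\nu}\,\cY$ is a Bessel process of dimension $2-b$. We use two classical facts \cite[Chapter XI]{RY}, \cite{GY}, both for $b>0$.
\begin{itemize}
\item The lifetime of $\cY$ has the law of $2y/(\nu\G_b)$, and $2\int_0^\infty\cY$ has the law of $y^2/(\nu\G_{b/2})$.
\item Let $\hat\cY$ be the process of index $-b$. On $\{\cY(t)>0\}$, the law of $\cY$ up to time $t$ has density $(y/\hat\cY(t))^b$ with respect to that of $\hat\cY$. When $\hat\cY(0)=0$, $\hat\cY(t)$ has the law of $\frac{\nu t}2\G_{1+b}$.
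\end{itemize}
For $\d\ge1$, take $\cY$ of index $\d$ and set
\[
\cS(y,z)=2\int_0^z\cY(t)\,dt+\frac{\cY(z)^2}{\nu\G_{\beta/2}},\qquad z\in[0,\infty].
\]
This is the area when the index changes from $\d$ to $\beta$ at time $z$. It is continuous in $z$ and stochastically smaller than $\cS(y,\infty)$. Also, $\cS(ay,az)$ has the law of $a^2\cS(y,z)$. Define
\[
\phi(z)=\lim_{y\downarrow0}\frac{P(\cS(y,z)>1)}{P(\cS(y,\infty)>1)},\qquad
g(y,s)=s^{-\frac{1+\d}2}e^{-y^2/(\nu s)}\ind{s>0},
\]
\[
\cJ(z)=\int_0^1\!\!\int_0^\infty|\partial_yg(y,s)|\,P(\cS(y,z)>1-s)\,dy\,ds .
\]
The functions in Theorem \ref{main} are
\begin{equation}\label{PhiPsi}
\Phi(z)=\int_0^z\phi(x)\,dx,\qquad\Psi(z)=\Phi(z)+\kappa\cJ(z),\qquad \kappa=\frac{\Gamma(\frac\d2)}{2\sqrt\nu\,\Gamma(\frac{1+\d}2)} .
\end{equation}

\begin{lem}\label{functions}
The function $\phi$ is well defined, positive and continuous on $(0,\infty]$, with $\phi\le\phi(\infty)=1$. The function $\cJ$ is continuous on $[0,\infty]$, with $\cJ(0)=2/(1+\mu)$ and $\cJ(\infty)=2$.
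\end{lem}

\begin{proof}
Let $F(x,s)=P(s+\frac{x^2}{\nu\G_{\d/2}}>1)-P(s+\frac{x^2}{\nu\G_{\beta/2}}>1)$. For $x>0$ this function is continuous with values in $[0,1]$. By the Markov property at time $z$,
\[
P(\cS(y,\infty)>1)-P(\cS(y,z)>1)=y^\d E^y\Big[\hat\cY(z)^{-\d}F\Big(\hat\cY(z),2\int_0^z\hat\cY\Big)\Big].
\]
As $y\downarrow0$, $\hat\cY$ decreases to the process started at $0$, for which $\hat\cY(z)^{-\d}$ is integrable. So the expectation converges. By scaling, its limit is continuous in $z$ and is $O(z^{-\d})$. Since $P(\cS(y,\infty)>1)\sim cy^\d$, only the positivity of $\phi$ remains. It follows from Fatou's lemma and the bound $P(\cS(y,z)>1)\ge y^\d E^y[\hat\cY(z)^{-\d};\,2\int_0^z\hat\cY>1]$.

For $z=0$ and $z=\infty$, the inner integral in $\cJ$ equals $E\,g(\sqrt{\nu(1-s)\G_{b/2}},s)=s^{(b-\d-1)/2}$, with $b=\beta$ and $b=\d$ respectively. This gives the two values. Continuity follows by domination with the integrand for $z=\infty$.
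\end{proof}

This proves Theorem \ref{main}(3), except for the behavior of $\Phi$ at $0$.

\begin{lem}\label{limits}
Let $N\to\infty$. In (a) and (b), the chain is $V$ or $Z$ and has index $b>0$.
\begin{enumerate}[(a)]
\item If $k/N\to y>0$, then $\s_0/N\Rightarrow2y/(\nu\G_b)$ and $S/N^2\Rightarrow y^2/(\nu\G_{b/2})$ under $P^k$.
\item If $1\le k=o(N)$, then
\[
P^k(S>N^2)\sim\frac{H(k)(\sqrt\nu N)^{-b}}{\Gamma(1+b/2)},\qquad P^k(\s_0>N)\sim\frac{H(k)(\nu N/2)^{-b}}{\Gamma(1+b)}.
\]
\item Let $\d\ge1$, and consider $Y^{(j)}$ with $j/N\to z\in[0,\infty]$. If $k/N\to y>0$, then $S/N^2\Rightarrow\cS(y,z)$. If $k\ge1$ is fixed and $z>0$, then $P^k(S>N^2)$ is asymptotic to $\phi(z)$ times the same probability for $V$.
\end{enumerate}
\end{lem}

\begin{proof}
By the moment estimates, the generator of $Y_{\fl{Nt}}/N$ converges to that of $\cY$ on smooth functions with compact support in $(0,\infty)$. The standard diffusion approximation \cite[Section 7.4]{EK} gives convergence of the path stopped on leaving $(\e,1/\e)$, jointly with the exit time. By Lemma \ref{hit}(c), an exit at the top has probability $O(\e^b)$. After an exit at the bottom, the remaining lifetime and the remaining maximum are at most $\sqrt\e N$ with probability $1-O(\e^{b/2})$. So the path absorbed at $0$ converges jointly with its lifetime and area, which proves (a). The first claim in (c) follows from the Markov property at time $j$ if $z<\infty$, and from $P^k(\s_0>j)\to0$ if $z=\infty$.

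For the second claim in (c), fix $z'<z$ and $\eta\in(0,1)$. Let $\e$ be small and $\tau=\tau_{\e N}$. By Lemma \ref{hit}, outside an event of probability
\[
CH(k)N^{-\d}\e^{-\d}e^{-c/\sqrt\e}+o(N^{-\d})
\]
we have $\tau\wedge\s_0\le\sqrt\e N$ and $Y_{\tau\wedge\s_0}\le\e N+N^{3/4}$. The area up to that time is then at most $2\e^{3/2}N^2$, and at least $z'N$ steps remain before the change of rule. Also $P^k(\tau<\s_0)\sim H(k)(\e N)^{-\d}$ for $V$. Apply the strong Markov property, monotonicity, and the first claim. Up to an error that vanishes with $\e$, every limit point of $N^\d P^k(S>N^2)/H(k)$ lies between
\[
\e^{-\d}P(\cS(\e,z')>1)\quad\text{and}\quad\e^{-\d}P(\cS(\e,z)>1-\eta).
\]
Let $\e\to0$, and then $z'\to z$ and $\eta\to0$. By scaling and Lemma \ref{functions}, both bounds tend to $\phi(z)\nu^{-\d/2}/\Gamma(1+\d/2)$.

The estimates used here are uniform in $1\le k\le\e N$. The same argument without a change of rule therefore proves (b), by (a) and $P(\G_a<x)\sim x^a/\Gamma(1+a)$ as $x\to0$. This also completes (c).
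\end{proof}

\subsection{Cycles and moments of the backward process}

Let $\d\ge1$. The visits of $V$ to $0$ cut it into i.i.d.\ cycles. Let $r_1$ be the length of the first cycle, and let $\zeta_1,\zeta_2,\dots$ be the areas of the cycles. Put $H_0=E[H_V(V_1)]\in(0,\infty)$. Let $q(j,t)$ be the probability that the first cycle of $Y^{(j)}$, started at $0$, has area greater than $t$. Condition on the first step and apply Lemma \ref{limits}, with domination from Lemma \ref{hit}(c). As $t\to\infty$,
\begin{equation}\label{cycle}
P(r_1>t)\sim\frac{H_0(\nu t/2)^{-\d}}{\Gamma(1+\d)},\quad P(\zeta_1>t)\sim\frac{H_0(\nu t)^{-\d/2}}{\Gamma(1+\d/2)},\quad\frac{q(j,t)}{P(\zeta_1>t)}\to\phi(z),
\end{equation}
where in the last limit $j/\sqrt t\to z\in(0,\infty]$.

Let $u_m=\sum_{i<m}P(V_i=0)$. If $\d>1$, the renewal theorem gives $u_m\sim m/\bar r$ with $\bar r=E[r_1]$, and we define
\begin{equation}\label{Adef}
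A=\frac{H_0}{\bar r\,\nu^{\d/2}\,\Gamma(1+\d/2)} .
\end{equation}
If $\d=1$, Karamata's Tauberian theorem applied to $1/(1-E[s^{r_1}])$ gives $u_m\sim\nu m/(2H_0\log m)$. In both cases
\begin{equation}\label{um}
H_0u_m\sim\nu^{\d/2}\,\Gamma(1+\d/2)\,A_m\,m .
\end{equation}

\begin{lem}\label{moments}
As $m\to\infty$,
\[
E[V_m^p]\sim\begin{cases}
H_0u_m\big(\frac{\nu m}2\big)^{p-\d}\dfrac{\Gamma(1+p)}{(1+p-\d)\Gamma(1+\d)}&\text{if } p\ge\d\ge1,\\[3mm]
\big(\frac{\nu m}2\big)^p\,\dfrac{\Gamma(1-\d+p)}{\Gamma(1-\d)}&\text{if }\d<1,\ p>0.
\end{cases}
\]
If $\d>1$, the extinction probability $h(k)$ of $W$ started at $k$ satisfies
\begin{equation}\label{hk}
h(k)\sim\frac{2H_0}{\bar r\nu\d(\d-1)}\,k^{1-\d}\sim\kappa A\sum_{s\ge1}g(k,s).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{power}, if $p>\d$ and $E[V_m^{p-1}]\to\infty$, then
\begin{equation}\label{recursion}
E[V_{m+1}^p]-E[V_m^p]\sim\tfrac\nu2p(p-\d)E[V_m^{p-1}].
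\end{equation}
Let $\d\ge1$. Since $H_V$ is harmonic away from $0$, $E[H_V(V_m)]=H_0u_m\to\infty$. Hence $E[V_m^\d]\sim H_0u_m$, which is regularly varying of index $1$. Summing \eqref{recursion} proves the formula for $p=\d+1,\d+2,\dots$ by induction. These are the integer moments of $2V_m/(\nu m)$ under the law with density $V_m^\d/E[V_m^\d]$. Their limits are the moments of $\Theta=U\G_{1+\d}$, where $U$ is uniform on $[0,1]$. The method of moments gives convergence in law to $\Theta$, and then the formula for all real $p\ge\d$.

If $\d<1$, then $W$ has positive index and dies out. So $V_m\to\infty$ in probability by \eqref{dual}, and \eqref{recursion} holds for $p=1$ too. The same induction gives the integer moments of $\G_{1-\d}$, and hence the formula.

Let $\d>1$. For $m'>m$, couple $V$ with a copy started from $0$ at time $m'-m$. They agree from the next zero of $V$ onward. Letting $m'\to\infty$ and using \eqref{dual},
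\[
0\le h(k)-P(V_m\ge k)\le\sum_{j\ge m}P(r_1>j)\le Cm^{1-\d}.
\]
Take $m\sim2k/(\nu x)$ with $x>0$ fixed. The convergence to $\Theta$ gives
\[
k^{\d-1}P(V_m\ge k)\to\frac{2H_0}{\bar r\nu}\,x^{\d-1}E[\Theta^{-\d};\,\Theta\ge x].
\]
The density of $\Theta$ tends to $1/\d$ at $0$, so letting $x\to0$ proves the first relation in \eqref{hk}. The second follows from $\int_0^\infty g(k,s)\,ds=\Gamma(\frac{\d-1}2)(k^2/\nu)^{(1-\d)/2}$.
\end{proof}

\section{Diffusive and superdiffusive slowdowns for hitting times}\label{sec:super}

Here we prove Theorem \ref{main}(1) when $z\in(0,\infty]$, by showing that a single cycle causes the slowdown. Put $\pi_n=u_mn^{-\d/2}$. The condition $m=o(d_n)$ implies that $\pi_n\to0$, $m=o(n)$, and $u_mE[\zeta_1\wedge n]=o(n)$.

Let $\cN$ be the number of cycles of $V$ that start before time $m$, so that $E[\cN]=u_m$. By \eqref{LR}, $T_m=m+\sum_{j\le\cN}\zeta_j'$, where $\zeta_j'\le\zeta_j$ are the areas of the cycles of $Y^{(m)}$. Let $\cC(t)=\#\{j\le\cN:\zeta_j'>t\}$, and take $t$ to be a fixed multiple of $n$. The function $q$ is monotone in $j$, and $u_{\fl{xm}}/u_m\to x$ for $x>0$. Thus \eqref{cycle} and \eqref{um} give
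\begin{equation}\label{mean}
\begin{split}
E[\cC(t)]=\sum_{i<m}P(V_i=0)\,q(m-i,t)&\sim u_mP(\zeta_1>t)\int_0^1\phi\Big(\frac{xm}{\sqrt t}\Big)dx\\
&\sim A_m\,t^{(1-\d)/2}\,\Phi(m/\sqrt t).
\end{split}
\end{equation}
This is of order $\pi_n$. By the renewal property,
\[
E[\cC(t)(\cC(t)-1)]\le2\big(u_mP(\zeta_1>t)\big)^2=o(\pi_n).
\]
Hence $P(T_m>n)\ge P(\cC(n)\ge1)\sim E[\cC(n)]$, which is the lower bound.

For the upper bound, fix $\theta\in(0,1/3)$ and let $\e=\theta/(\d+2)$. For large $n$,
\begin{equation}\label{upper}
P(T_m>n)\le E[\cC((1-3\theta)n)]+P(\cC(\e n)\ge2)+P\Big(\sum_{j\le\cN}\zeta_j\wedge\e n>2\theta n\Big).
\end{equation}
The middle term is $o(\pi_n)$. In the last term we replace $\cN$ by a deterministic $s=O(u_m)$. If $\d>1$, take $s=m\ge\cN$. If $\d=1$, take $s=\lceil Cm/\log m\rceil$. Then, by \eqref{cycle} and for $C$ large,
\[
P(\cN>s)\le e^{\sqrt m}E[e^{-r_1/\sqrt m}]^s\le\exp\big(\sqrt m-csm^{-1/2}\log m\big)\le e^{-\sqrt m}=o(\pi_n).
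\]
By Bennett's inequality, a sum of independent $[0,a]$-valued variables whose second moments add up to at most $v$ exceeds its mean by $x$ with probability at most $(ev/(ax))^{x/a}$. In our case the mean is $o(n)$, so
\[
P\Big(\sum_{j\le s}\zeta_j\wedge\e n>2\theta n\Big)\le C_\theta\big(sn^{-2}E[(\zeta_1\wedge n)^2]\big)^{\d+2}.
\]
The quantity in parentheses on the right is $O(\pi_n)$ if $\d<4$ and $O(n^{-1/2})$ if $\d\ge4$. Since $\pi_n\ge n^{-\d/2}$, the bound is $o(\pi_n)$ in both cases. Now insert \eqref{mean} in \eqref{upper} and let $\theta\to0$.

\section{Sub-diffusive slowdowns for hitting times}\label{sec:sub}

\subsection{Exact asymptotics}

Let $\beta>0$ and $1\le m=o(\sqrt n)$. We claim that
\begin{equation}\label{subT}
P(T_m>n)\sim\frac{E[H_Z(V_m)]}{\Gamma(1+\beta/2)}\,(\nu n)^{-\beta/2}.
\end{equation}
The right side is of order $\alpha_n=n^{-\beta/2}E[V_m^\beta]$. By \eqref{LR}, $T_m=m+2\sum_{i<m}V_i+S'$, where $S'$ is the area of $Z$ started at $V_m$. Lemma \ref{moments} gives $E[V_m^{\beta+1}]\le CmE[V_m^\beta]$. Since $V_i$ is stochastically increasing in $i$, for each $\eta>0$
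\[
P\Big(\sum_{i<m}V_i>\eta n\Big)\le\Big(\frac m{\eta n}\Big)^{\beta+1}E[V_m^{\beta+1}]\le C_\eta\Big(\frac m{\sqrt n}\Big)^{\beta+2}\alpha_n=o(\alpha_n).
\]
Next let $k_n=(m\sqrt n)^{1/2}=o(\sqrt n)$. Then $E[V_m^\beta;V_m>k_n]\le C(m/k_n)E[V_m^\beta]=o(E[V_m^\beta])$. Condition on $V_m$, and use Lemma \ref{limits}(b) when $V_m\le k_n$ and Lemma \ref{hit}(c) otherwise. For fixed $x>0$, this shows that $P(S'>xn)$ is asymptotic to $x^{-\beta/2}$ times the right side of \eqref{subT}. Taking $x=1$ and $x=1-3\eta$ and letting $\eta\to0$ proves \eqref{subT}.

If $m\to\infty$, then $E[H_Z(V_m)]\sim E[V_m^\beta]$. So \eqref{subT} and Lemma \ref{moments} prove Theorem \ref{rec}. For $\d\ge1$ we also use \eqref{um} and the duplication formula $\sqrt\pi\,\Gamma(1+x)=2^x\Gamma(\frac{1+x}2)\Gamma(1+\frac x2)$, and obtain
\begin{equation}\label{subT2}
P(T_m>n)\sim A_m\,n^{(1-\d)/2}K_T\,(m/\sqrt n)^{1+\mu}.
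\end{equation}
Given $z_j\downarrow0$, choose $n_j$ so large that $m_j=\fl{z_j\sqrt{n_j}}\ge j$ and
\[
\big|P(T_{m_j}>n_j)\big/\big(A_{m_j}n_j^{(1-\d)/2}\Phi(z_j)\big)-1\big|\le1/j .
\]
This is possible by Section \ref{sec:super}. As \eqref{subT2} applies along $(m_j,n_j)$, we get $\Phi(z_j)\sim K_Tz_j^{1+\mu}$. This completes parts (1) and (3) of Theorem \ref{main}.

\subsection{Necessity of the logarithmic condition}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\beta=1+\d$ and $t(l)=\sum_{j>l}(2p_j-1)$. The proof of Lemma \ref{offspring} shows that $D=\xi_0^-(k)-k$ still satisfies $E|D|^p\le C_pk^{p/2}$ and $E[D^2]=2k+O(\sqrt k)$. It also gives $E[D]=-\d+\vartheta_k$, where $\vartheta_k=E[t(2k+D)]\to0$. For large $k$ we have $\vartheta_k\ge t(3k)/2$.

Let $f(k)=k^\beta-k^{\beta-1/4}$, which is non-decreasing on $\Z_+$. Expanding as in \eqref{power}, we find $k_0\ge1$ such that for $k>k_0$ the chain $Z$ has drift at most $-\d/2$ and $\cA f(k)\ge\vartheta_kk^{\beta-1}$.

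Start $Z$ at $k_0+1$. Let $\theta=\tau_x\wedge\s_{k_0}$ and $\varrho(x)=P(\tau_x<\s_{k_0},\,Z_{\tau_x}\le2x)$. The drift bound gives $E[\theta]\le C$, so $E[Z_\theta^\beta;Z_\theta>2x]\to0$. By optional stopping,
\[
(2x)^\beta\varrho(x)+o(1)\ge f(k_0+1)-f(k_0)+E\sum_{i<\theta}\vartheta_{Z_i}Z_i^{\beta-1}.
\]
In particular, $\varrho(x)\ge cx^{-\beta}$ for large $x$. By \eqref{exit}, from any point of $[l,2l]$ the chain stays in $(l/2,4l)$ for $cl$ steps with probability at least $1/2$. So each large $l=8^j\le x/4$ contributes at least $c\,t(12l)$ to the last expectation. The hypothesis says that $\sum_jt(12\cdot8^j)=\infty$, and therefore $x^\beta\varrho(x)\to\infty$. Finally, $P(V_1=k_0+1)>0$, so \eqref{LR} and \eqref{exit} give $P(T_1>n)\ge c\varrho(C\sqrt n)$.
\end{proof}

\section{Slowdown probabilities for the position}\label{sec:X}

In this section $\d\ge1$. Put $\lambda_n=\kappa A_{\sqrt n}$ and $a_n=\lambda_nn^{(1-\d)/2}$. Note that $\lambda_n=1/\log n$ when $\d=1$. For an interval $I$ of integers, write $\langle I\rangle=(|I|+n^{1/4})/n$. The proof of Theorem \ref{main}(2) rests on the following local estimates.

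\begin{prop}\label{local}
We have
\begin{equation}\label{loc1}
\sum_{k\ge1}k^{\d-1}P(R(k)\le n)\le C\lambda_n\sqrt n .
\end{equation}
For fixed $\eta\in(0,1)$, uniformly in $k\ge1$ and $I\subset[\eta n,n]$,
\begin{equation}\label{loc2}
P(R(k)\in I)=O(a_n\langle I\rangle).
\end{equation}
For fixed $\eta>0$, uniformly in $k\ge\eta\sqrt n$ and $I\subset[0,n]$,
\begin{equation}\label{loc3}
P(R(k)\in I)=\lambda_n\sum_{t\in I}g(k,t)+o(a_n\langle I\rangle).
\end{equation}
\end{prop}

We deduce the theorem first and prove the proposition afterward.

\subsection{Proof of Theorem \ref{main}(2)}

The $k$-th step from $m$ to $m-1$ ends at time $L(k-1)+R(k)$, and the walk is next at $m$ at time $L(k)+R(k)$. Thus, with disjoint events $F_k$,
\begin{equation}\label{split}
P(X_n<m)=P(T_m>n)+\sum_{k\ge1}P(F_k),\qquad F_k=\{L(k-1)\le n-R(k)<L(k)\}.
\end{equation}

We need three facts about $L$. The chains $Y^{(m)}$ started at $k$ and at $0$ agree once the former hits $0$. So if $S$ is the area of the former, then
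\begin{equation}\label{Lsand}
S-k\le L(k)\le L(0)+S .
\end{equation}
By Section \ref{sec:super} and monotonicity in $m$, $L(0)/n\to0$ in probability. Lemma \ref{limits}(c) then gives
\begin{equation}\label{Llim}
L(\fl{y\sqrt n})/n\Rightarrow\cS(y,z),\qquad y>0 .
\end{equation}
Lastly, let $\ell(t)=\min\{k\ge0:L(k)>t\}$. By \eqref{exit} with $j=\lceil n/k\rceil$, we have $P(L(k)\le n)\le Cn/k^2$ for $1\le k\le n$. The probability is $0$ for $k>n$. Hence $E[\ell(n)]\le C\sqrt n$.

\emph{Small values of $R(k)$.} Let $0<2\eta\le\theta<1$ and $K=\max\{k\ge0:R(k)\le\eta n\}$. If $F_k$ occurs for some $k\le K$, then either $(1-\theta)n<T_m\le n$ or $L(K)-L(0)>\theta n/2$. The variable $K$ is independent of $L$. By \eqref{Lsand}, Lemma \ref{hit}(c) for $V$, and \eqref{loc1}, for large $n$ the second event has probability at most
\[
C(\theta n)^{-\d/2}E[K^\d]\le C\theta^{-\d/2}\sqrt\eta\,a_n .
\]
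If $z=0$, the first event has probability $o(a_n)$, by Section \ref{sec:super}, monotonicity in $m$, and $\Phi(0)=0$. If $z>0$, its probability divided by $P(T_m>n)$ has a limit that vanishes with $\theta$. So the terms with $R(k)\le\eta n$ are negligible relative to $P(T_m>n)+a_n$, when we let $n\to\infty$, $\eta\to0$ and $\theta\to0$ in this order.

\emph{Large values of $R(k)$.} Given $L$, the event $F_k\cap\{R(k)>\eta n\}$ says that $R(k)$ lies in the interval
\[
I_k=\{s\in(\eta n,n]:\ell(n-s)=k\}.
\]
These intervals are disjoint, and they are empty for $k>\ell(n)$. So the sum of $\langle I_k\rangle$ over the non-empty ones has bounded mean. The part of this sum with $0\le k<\e\sqrt n$ has mean at most $E[\cS(\e,z)\wedge1]+o(1)$ by \eqref{Llim}, and $E[\cS(\e,z)\wedge1]\to0$ as $\e\to0$. Use \eqref{loc3} for $k\ge\e\sqrt n$. For smaller $k$, use \eqref{loc2} and $g(k,s)\le(\eta n)^{-(1+\d)/2}$. Letting $\e\to0$, we obtain
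\[
\sum_{k\ge1}P(F_k,\,R(k)>\eta n)=\lambda_n\sum_{\eta n<s\le n}E[g(\ell(n-s),s)]+o(a_n).
\]
Now $E[g(\ell(n-s),s)]=\int_0^\infty|\partial_yg(y,s)|\,P(L(\fl y)>n-s)\,dy$. Rescale $y$ by $\sqrt n$ and $s$ by $n$. By \eqref{Llim} and dominated convergence, the sum above divided by $a_n$ tends to
\[
\int_\eta^1\!\!\int_0^\infty|\partial_yg(y,s)|\,P(\cS(y,z)>1-s)\,dy\,ds,
\]
which increases to $\cJ(z)$ as $\eta\to0$.

Returning to \eqref{split}, we have shown that
\[
P(X_n<m)=(1+o(1))P(T_m>n)+(\cJ(z)+o(1))\,a_n .
\]
The first term is $o(a_n)$ if $z=0$. If $z>0$, it is given by part (1), and $A_m\sim A_{\sqrt n}$. By \eqref{PhiPsi} and Lemma \ref{functions}, this proves part (2). \qed

\subsection{A local upper bound}

From now on $P^k$, $S_i$ and $S$ refer to $W$. The idea is that $g(W_i,t-S_i)$ is nearly a martingale.

Let $\|(y,s)\|=\max(|y|,|s|^{1/2})$. The function $g$ is smooth away from the origin, and $g(ay,a^2s)=a^{-\d-1}g(y,s)$. With $\rho=\|(y,s)\|$, it follows that
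\begin{equation}\label{deriv}
|\partial_y^i\partial_s^jg|\le C_{ij}\,\rho^{-\d-1-i-2j},\qquad|\partial_yg|\le C|y|\rho^{-\d-3}.
\end{equation}

Recall that $R(k)=S-k\ge k$. If $k>n$, the probabilities in Proposition \ref{local} vanish and $g(k,t)$ is negligible. If $k\le n$, we shift $I$ by $k$ and note that $|g(k,t+k)-g(k,t)|\le Ck^{-\d-2}$. \emph{It is therefore enough to prove the proposition for $S$ under $P^k$, with the upper endpoint $n$ replaced by $2n$.}

For integers $y\ge1$ and $s$, let $\cE(y,s)=E^y[g(W_1,s-2y)]-g(y,s)$. We claim that
\begin{equation}\label{err}
|\cE(y,s)|\le C\chi(\rho)\rho^{-\d-2}.
\end{equation}
Since $0\le g\le1$ on $\Z^2$, we may assume that $\rho$ is large. The event $|W_1-y|>\rho/2$ contributes less than any power of $\rho$. On its complement we use Taylor's formula and \eqref{deriv}, and get
\[
\cE(y,s)=\tfrac\nu2\d\,\partial_yg+\tfrac\nu2y\,\partial_y^2g-2y\,\partial_sg+O\big(y\chi(y)\rho^{-\d-3}+\rho^{-\d-5/2}\big).
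\]
Direct differentiation shows that the first three terms cancel. Since $y\chi(y)\le\rho\chi(\rho)$ and $\rho^{-1/2}\le C\chi(\rho)$, this proves \eqref{err}.

\begin{lem}\label{box}
For integers $k\ge1$ and $t$, let $\rho_i=\|(W_i,t-S_i)\|$ and $Q(r)=P^k(\rho_i\le r\text{ for some }i<\s_0)$. There are a constant $C$ and a bounded function $\bar\chi(r)\to0$, neither depending on $k$ or $t$, such that
\begin{align}
Q(r)&\le C(r/\rho_0)^{\d+1},&&r\ge1,\label{box1}\\
E^k\sum_{i<\s_0}|\cE(W_i,t-S_i)|\ind{\rho_i>r}&\le\bar\chi(r)\rho_0^{-\d-1},&&r\ge0,\label{box2}\\
P^k(\exists i:\ W_i>r,\ W_{i+1}\le W_i/2,\ S_{i+1}=t)&\le\bar\chi(r)\rho_0^{-\d-1},&&r\ge0.\label{box3}
\end{align}
In particular, $P^k(S=t)\le C\|(k,t)\|^{-\d-1}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{boxgreen}
E^k\#\{i<\s_0:\rho_i\le r\}\le CrQ(r),\qquad r\ge1 .
\end{equation}
Restart the chain at the first such $i$, from a state $y\le r$. For the restarted chain let $\theta=\s_0\wedge\min\{i:S_{i+1}>2r^2\}$. This is a bounded stopping time with $S_\theta\le2r^2$, and the number of visits is at most $\theta+1$. By \eqref{power} with $q=2$, $E[W_\theta^2]\le Cr^2$. The drift of $W$ is at least $c>0$ outside a finite set, so $cE[\theta]\le E[W_\theta]+C\le Cr$. This proves \eqref{boxgreen}.

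Put $\Lambda_l=2^{-l(\d+1)}Q(2^l)\le1$. By \eqref{boxgreen},
\begin{equation}\label{shell}
E^k\sum_{i<\s_0}\chi(\rho_i)\rho_i^{-\d-2}\ind{\rho_i>2^j}\le C\sum_{l>j}\chi(2^l)\Lambda_l .
\end{equation}
Let $r=2^j$. We may assume that $t\ge-r^2$, since otherwise $Q(r)=0$. Stop the process $g(W_i,t+2r^2-S_i)$ at the first $i$ with $\rho_i\le r$, or $S_i>t+r^2$, or $W_i=0$. Whenever $S_i\le t+r^2$, its argument has norm at least $\rho_i$. On the event defining $Q(r)$, its final value is at least $cr^{-\d-1}$. Thus \eqref{err} and \eqref{shell} give
\[
\Lambda_j\le C\rho_0^{-\d-1}+C\sum_{l>j}\chi(2^l)\Lambda_l .
\]
Gronwall's inequality, run downward from $j=\infty$, yields $\Lambda_j\le C\rho_0^{-\d-1}$. This is \eqref{box1}. Inserting it in \eqref{shell}, and using \eqref{boxgreen} for $\rho_i=1$, proves \eqref{box2}.

Finally, $S_{i+1}=t$ means that $t-S_i=2W_i$, and then $W_i\le\rho_i\le\sqrt2W_i$. Since $P^y(W_1\le y/2)\le C\chi(y)y^{-\d-2}$, the same sum bounds the probability in \eqref{box3}. The last assertion is the case $r=0$ of \eqref{box3}.
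\end{proof}

\subsection{Proof of Proposition \ref{local} for $\d>1$}

Here $\lambda_n=\kappa A$. The bound on $P^k(S=t)$ gives \eqref{loc2}. It also gives $P^k(S\le2n)\le Ck^{1-\d}\min(1,n/k^2)$, and hence \eqref{loc1}.

Let $\Delta(k,t)=P^k(S=t)-\kappa Ag(k,t)$. For \eqref{loc3} it suffices to show that, for each $\e>0$,
\begin{equation}\label{meso}
\Big|\sum_{t\in I}\Delta(k,t)\Big|\le k^{-\d-1}(\e|I|+C_\e)\qquad\text{for all large $k$ and all }I.
\end{equation}
Fix a large integer $r$. Let $k>r$ and $\s=\s_r$. Apply the strong Markov property to $P^k(S=t)$, and optional stopping with \eqref{box2} to $g(W_i,t-S_i)$. This gives
\begin{equation}\label{Delta}
\Delta(k,t)=E^k[\Delta(W_\s,t-S_\s);\,\s<\infty]+O(\bar\chi(r)k^{-\d-1}).
\end{equation}
For all $y,s\ge0$ we have $|\Delta(y,s)|\le C(1+s)^{-(1+\d)/2}$, and $\Delta(y,s)=0$ for $s<0$. So $\Delta^*(y)=\sum_s\Delta(y,s)$ is bounded, and by \eqref{hk} it is $o(y^{1-\d})$. Write
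\[
\sum_{t\in I}\Delta(W_\s,t-S_\s)=\Delta^*(W_\s)\ind{S_\s\in I}+\sum_{s\ge0}\Delta(W_\s,s)\big(\ind{S_\s+s\in I}-\ind{S_\s\in I}\big).
\]
For the first term, use \eqref{box3} on $\{W_\s<r/2\}$. On $\{W_\s\ge r/2\}$, cover $I$ by intervals of length $r^2$ and use \eqref{box1}. The mean absolute value of this term is then at most
\[
Ck^{-\d-1}\Big(\bar\chi(r)+r^{\d-1}\max_{r/2\le y\le r}|\Delta^*(y)|\Big)(|I|+r^2),
\]
and the middle factor tends to $0$ as $r\to\infty$. The same two estimates give $P^k(\s<\infty,S_\s=x)\le C_rk^{-\d-1}$ for all $x$. So the mean absolute value of the second term is at most
\[
C_rk^{-\d-1}\sum_{s\ge0}(1+s)^{-(1+\d)/2}\,(s\wedge|I|).
\]
Since $\d>1$, the last sum is $o(|I|)$ as $|I|\to\infty$. Summing \eqref{Delta} over $I$ and choosing $r$ large proves \eqref{meso}. \qed

\subsection{Proof of Proposition \ref{local} for $\d=1$}

Now $g(0,s)=1/s$ for $s\ge1$, which is not summable. We instead follow $g(W_i,t-S_i)$ until absorption, and obtain
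\begin{equation}\label{renewal}
\sum_{j<t}\frac{P^k(S=j)}{t-j}=g(k,t)+e_k(t),\qquad e_k(t)=E^k\sum_{i<\s_0}\cE(W_i,t-S_i).
\end{equation}
By \eqref{deriv} and \eqref{box2},
\begin{equation}\label{ge}
g(k,t)+|e_k(t)|\le C/(k^2+t),\qquad t\ge1 .
\end{equation}
To invert the convolution, set $w_j=0$ for $j<0$ and
\[
w_j=\int_0^1\frac{\Gamma(x+j)}{\Gamma(x)\,j!}\,dx,\qquad\text{so that}\qquad\sum_{j\ge0}w_ju^j=\int_0^1(1-u)^{-x}dx=\frac{-u}{(1-u)\log(1-u)} .
\]
Taking generating functions in \eqref{renewal} gives
\begin{equation}\label{inv}
P^k(S<t)=\sum_{s\ge1}w_{t-s}\big(g(k,s)+e_k(s)\big).
\end{equation}
The integrand in $w_j$ is asymptotic to $j^{x-1}/\Gamma(x)$, uniformly in $x$. For $w_j-w_{j+1}$ it is multiplied by $(1-x)/(j+1)$. Hence $w_j$ decreases from $w_0=1$, and
\[
w_j\sim1/\log j,\qquad w_j-w_{j+1}=O\big(1/(j\log^2j)\big).
\]

Summing \eqref{inv} over $k$ and using \eqref{ge} gives
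\[
\sum_kP^k(S\le2n)\le C\sum_{s=1}^{2n+1}w_{2n+1-s}\,s^{-1/2}\le C\sqrt n/\log n,
\]
which is \eqref{loc1}.

For $I=[t_1,t_2)$, put $\psi(s)=w_{t_2-s}-w_{t_1-s}$. Then
\begin{equation}\label{psi}
P^k(S\in I)=\sum_{s\ge1}\psi(s)\big(g(k,s)+e_k(s)\big),\qquad\|\psi\|_1\le2\sum_{j<|I|}w_j\le\frac{C|I|}{\log(1+|I|)} .
\end{equation}
In particular $\|\psi\|_1\le Cna_n\langle I\rangle$. Suppose that $I\subset[\eta n,2n]$. By \eqref{ge}, the terms with $s\ge\eta n/2$ contribute $O(\|\psi\|_1/n)$. For smaller $s$ we have $\psi(s)=O(|I|/(n\log^2n))$, so these terms contribute $O(|I|/(n\log n))$. This proves \eqref{loc2}.

Now let $k\ge\eta\sqrt n$ and $I\subset[0,2n]$. The increments of $g(k,\cdot)$ are $O(n^{-2})$ by \eqref{deriv}, and $\sum_{0\le j\le2n}|w_j-1/\log n|=o(n/\log n)$. Therefore
\begin{align*}
\sum_s\psi(s)g(k,s)&=\sum_{t\in I}\sum_{j=0}^tw_j\big(g(k,t+1-j)-g(k,t-j)\big)\\
&=\frac1{\log n}\sum_{t\in I}g(k,t)+o\Big(\frac{|I|}{n\log n}\Big).
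\end{align*}
It remains to show that $e_k$ is small on average. From any state $y\le r$, the chain jumps to $0$ with probability at least $c_r>0$. So \eqref{boxgreen} and \eqref{box2} give
\[
|e_k(s)|\le\bar\chi(r)k^{-2}+C_rP^k(|S-s|\le3r^2).
\]
By \eqref{ge} and \eqref{psi}, the average of the right side over any block of $l\ge2$ consecutive integers is at most $k^{-2}(\bar\chi(r)+C_r/\log l)$. Given $\e>0$, choose $r$ and then $l$ to make this at most $\e k^{-2}$. The total variation of $\psi$ is at most $4$. Hence the maxima of $|\psi|$ over consecutive blocks add up to at most $\|\psi\|_1/l+4$, and
\[
\sum_s|\psi(s)e_k(s)|\le\e k^{-2}(\|\psi\|_1+4l)\le C_\eta\,\e\,a_n\langle I\rangle
\]
for large $n$. Since $\e$ is arbitrary, this proves \eqref{loc3}. \qed

\end{document}
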